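\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dist}{\operatorname{dist}}

\title{A characterization of infinite $(p,q)$-theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that an $(\aleph_0,q)$-theorem holds in an abstract hypergraph if and only if a weak colorful Helly theorem does. This replaces both hypotheses of Jung and P\'alv\"olgyi, a fractional Helly theorem and a finite $(p,q)$-theorem, by one necessary and sufficient condition.
As an application, we show for every $q\ge2$ that if among any $\aleph_0$ members of a family of compact convex sets in $\R^d$ some $q$ intersect, then finitely many $\lfloor d/q\rfloor$-flats pierce the family, and that this dimension is optimal.
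We also prove the finite $(p,k+2)$-theorem for $k$-flats and fat convex sets that Jung and P\'alv\"olgyi conjectured.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $\mathcal{K}_d^{(q)}$ for the $q$-uniform hypergraph on the nonempty compact convex subsets of $\R^d$ in which $q$ sets form an edge when they share a point. All our hypergraphs are $q$-uniform with $q\ge2$. A vertex set is \emph{independent} if none of its $q$-subsets is an edge, and a \emph{clique} if all of them are. It has the \emph{$(p,q)$-property}, where $p$ is an integer or $\aleph_0$, if it has no independent subset of cardinality $p$.

A \emph{$k$-flat} is an affine subspace of dimension $k$. For a family $\F$ of nonempty sets in $\R^d$, let $\tau_k(\F)$ be the least number of $k$-flats whose union meets every member of $\F$, or $\infty$ if no finite number suffices. The model for all the results below is the $(p,q)$-theorem.

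\begin{theorem}[Alon and Kleitman \cite{AK}]\label{thm:AK}
If $p\ge d+1$ is finite and $\F\subset V(\mathcal K_d^{(d+1)})$ has the $(p,d+1)$-property, then $\tau_0(\F)$ is bounded in terms of $p$ and $d$.
\end{theorem}

An \emph{$(\aleph_0,q)$-theorem} assumes only the $(\aleph_0,q)$-property and concludes that a piercing number is finite. The first ones are due to Keller and Perles \cite{KP}, and concern $k$-flats piercing balls and, more generally, certain nonconvex sets called near-balls. Chakraborty, Ghosh and Nandi obtained such theorems for boxes \cite{CGNbox}, for hyperplanes piercing compact connected sets \cite{CGNhyp}, and for fat convex sets \cite{CGNfat}. On the other hand, there is none for lines and general convex sets in $\R^3$ \cite{CG}.

The most general sufficient condition we know of is that of Jung and P\'alv\"olgyi. A hypergraph has the \emph{fractional Helly property} if for each $\gamma>0$ there is a $\beta>0$ such that any $n$ vertices spanning at least $\gamma\binom nq$ edges include a clique of at least $\beta n$ vertices. A \emph{block sequence} is an infinite sequence $V_1,V_2,\ldots$ of pairwise disjoint nonempty finite vertex sets. A $q$-set is \emph{colorful} if it meets $q$ different blocks. The sequence is \emph{complete} if all colorful $q$-sets are edges, and \emph{anticomplete} if none of them is. In the terminology of \cite{JP}, a hypergraph is \emph{$M_{\aleph_0}^{(q)}(t)$-free} if it has no complete block sequence whose blocks are independent $t$-sets.

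\begin{theorem}[Jung and P\'alv\"olgyi \cite{JP}]\label{thm:JP}
Suppose that $H$ has the fractional Helly property or, more generally, is $M_{\aleph_0}^{(q)}(t)$-free for some $t$. Then every vertex set with the $(\aleph_0,q)$-property has the $(p,q)$-property for some finite $p$.
\end{theorem}

Thus a fractional Helly theorem and a finite $(p,q)$-theorem together give an $(\aleph_0,q)$-theorem. This does not account for all cases: near-balls have no finite $(p,q)$-theorem, as shown in \cite{CGNfat} in connection with the question of when an $(\aleph_0,q)$-theorem holds. We answer this question by a condition that needs neither ingredient.

Call $\mu\colon 2^V\to[0,\infty]$ a \emph{size function} on $V$ if it is finite on finite sets and, for all $S,T\subset V$,
\[
\mu(S\cup T)\le\mu(S)+\mu(T),\qquad \mu(S)=\sup\{\mu(A): A\subset S \text{ finite}\}.
\]
The independence number, the clique cover number, and $\tau_k$ on compact sets are size functions (Claim~\ref{cl:size}). No relation between $\mu$ and the edges is assumed in our main result.

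\begin{theorem}\label{thm:main}
For a $q$-uniform hypergraph $H$ and a size function $\mu$ on $V(H)$, the following are equivalent.
\begin{enumerate}
\item[(a)] Every $S\subset V(H)$ with the $(\aleph_0,q)$-property has $\mu(S)<\infty$.
\item[(b)] Every complete block sequence has $\sup_i\mu(V_i)<\infty$.
\item[(c)] Every $S\subset V(H)$ with $\mu(S)=\infty$ contains an anticomplete block sequence with $\mu(V_i)\to\infty$.
\end{enumerate}
\end{theorem}

Here (a) is the $(\aleph_0,q)$-theorem. Condition (b) is a weak colorful Helly theorem: there are infinitely many color classes, and the bound may depend on the sequence. Condition (c) gives more than one infinite independent set, since every choice of one vertex from each block is independent.

Taking $\mu$ to be the independence number gives the exact form of Theorem~\ref{thm:JP}.

\begin{corollary}\label{cor:exact}
The conclusion of Theorem~\ref{thm:JP} holds for $H$ if and only if $H$ has no complete block sequence in which $V_i$ is an independent $i$-set for every $i$.
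\end{corollary}

\begin{proof}
For this $\mu$, the conclusion is (a). A sequence as described violates (b). Conversely, a sequence violating (b) can be brought to this form by omitting some blocks and shrinking the others.
\end{proof}

The sequence forbidden here contains a complete sequence of independent $t$-sets for every $t$, so Theorem~\ref{thm:JP} follows. Our condition is strictly weaker. Indeed, let $H_t$ consist of infinitely many blocks of size $t$, with the colorful $q$-sets as edges. The disjoint union of $H_1,H_2,\ldots$ is not $M_{\aleph_0}^{(q)}(t)$-free for any $t$. Yet each of its complete block sequences lies in one $H_t$, whose independence number is $(q-1)t$.

Other choices of $\mu$ give covering results directly, with no finite $(p,q)$-theorem as input.

\begin{corollary}\label{cor:cliques}
An $M_{\aleph_0}^{(q)}(q)$-free hypergraph with no infinite independent set is covered by finitely many cliques.
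\end{corollary}

\begin{proof}
A block that is not a clique contains an independent $q$-set. Hence all but finitely many blocks of a complete sequence are cliques, and (b) holds for the clique cover number.
\end{proof}

The first application in \cite{JP} is the $(\aleph_0,d+1)$-theorem for points piercing compact convex sets in $\R^d$. Theorem~\ref{thm:main} lets us extend it to every $q$.

\begin{theorem}\label{thm:flats}
Let $q\ge2$, $d\ge1$ and $k=\lfloor d/q\rfloor$. If $\F$ is a family of nonempty compact convex sets in $\R^d$ and every infinite subfamily has $q$ members with a common point, then $\tau_k(\F)<\infty$.

If $q\le d$, then there is such a family which has $\tau_{k-1}(\F)=\infty$ and contains arbitrarily many pairwise disjoint sets.
\end{theorem}

For $q\le d$, projecting to $\R^{q-1}$ and applying the result of \cite{JP} gives flats of dimension $d-q+1$. The second part of Theorem~\ref{thm:flats} shows that in this range the conclusion of Theorem~\ref{thm:JP} is false for $\mathcal K_d^{(q)}$, so a reduction to a finite $(p,q)$-property is impossible.

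As a special case, every family of pairwise intersecting compact convex sets in $\R^3$ is pierced by finitely many lines. The corresponding questions for finite families go back to Mart\'inez-Sandoval, Rold\'an-Pensado and Rubin \cite{MRR}, and Rubin \cite{Rubin} recently proved that one line meets a constant fraction of any such finite family. Our proof gives no bound on the number of lines, and does not recover his theorem.\\

Our last result supplies a finite theorem that was missing from the approach of \cite{JP}. A set $K$ is \emph{$\rho$-fat} if $B(x,R/\rho)\subset K\subset B(x,R)$ for some $x$ and some $R>0$, where $B(x,R)$ is the closed ball. Jung and P\'alv\"olgyi \cite{JPfat} proved a fractional Helly theorem for $k$-flats and fat convex sets, and a $(p,k+2)$-theorem for balls. They conjectured that the latter holds for all fat convex sets. Both \cite{JPfat} and \cite{JP} name the lack of weak $\varepsilon$-nets as the obstacle. We construct these nets and confirm the conjecture.

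\begin{theorem}\label{thm:fat}
Let $0\le k<d$, $\rho\ge1$, and let $p\ge k+2$ be an integer. If $\F$ is a family of $\rho$-fat compact convex sets in $\R^d$ and any $p$ of them include $k+2$ that are met by one $k$-flat, then
\[
\tau_k(\F)\le C(d,\rho)\,p^{2k+2}\log^2p .
\]
\end{theorem}

By Theorem~\ref{thm:JP} and the fractional Helly theorem of \cite{JPfat}, this implies the $(\aleph_0,k+2)$-theorem for fat convex sets from \cite{CGNfat}.

After a colorful version in Subsection~\ref{subsec:colorful}, we prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}, Theorem~\ref{thm:flats} in Section~\ref{sec:flats} and Theorem~\ref{thm:fat} in Section~\ref{sec:fat}.

\subsection{Colorful variants}\label{subsec:colorful}

Given vertex sets $S_1,S_2,\ldots$, distinct vertices $v_1,v_2,\ldots$ form a \emph{heterochromatic sequence} if $v_j\in S_{i_j}$ for some $i_1<i_2<\cdots$. The heterochromatic theorems of \cite{JP} use colorful $(p,q)$-theorems as input. Chakraborty, Ghosh and Nandi \cite{CGNfat} showed that for $k$-flats meeting $k+2$ compact sets, the uncolored infinite theorem is enough. Their observation holds for every size function.

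\begin{corollary}\label{cor:colorful}
Let $H$ and $\mu$ satisfy (b). If no infinite heterochromatic sequence of $S_1,S_2,\ldots\subset V(H)$ is independent, then $\mu(\bigcup_{i\ge m}S_i)<\infty$ for some $m$.
\end{corollary}

\begin{proof}
Otherwise there are $m_1<m_2<\cdots$ and finite sets $W_j\subset\bigcup_{m_j\le i<m_{j+1}}S_i$ with $\mu(W_j)\ge j$. By Theorem~\ref{thm:main}, $\bigcup_jW_j$ has an infinite independent subset $I$. Infinitely many of the finite sets $(I\cap W_j)\setminus\bigcup_{l<j}W_l$ are nonempty. One vertex from each of these gives an independent heterochromatic sequence.
\end{proof}

In Section~\ref{sec:flats} we verify (b) for $\mathcal K_d^{(q)}$ and $\tau_{\lfloor d/q\rfloor}$. So if $\F_1,\F_2,\ldots$ are families of nonempty compact convex sets in $\R^d$ and each infinite heterochromatic sequence has $q$ members with a common point, then one finite set of $\lfloor d/q\rfloor$-flats pierces all but finitely many of the families.

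\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Subsection~\ref{subsec:size} checks our examples of size functions. Subsection~\ref{subsec:hom} contains a Ramsey-type lemma for block sequences, from which the theorem is deduced in Subsection~\ref{subsec:final}.

\subsection{Three size functions}\label{subsec:size}

By the independence number of $S$ we mean the supremum of the sizes of its finite independent subsets. The clique cover number of $S$ is the least number of cliques covering it, or $\infty$. The next claim is standard; the part on $\tau_k$ is in \cite{KP}.

\begin{claim}\label{cl:size}
The independence number and the clique cover number are size functions. So is $\tau_k$ on the nonempty compact subsets of $\R^d$.
\end{claim}

\begin{proof}
All three are monotone, subadditive and finite on finite sets, and the first is a supremum over finite subsets by definition.

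A cover of $S$ by $m$ cliques amounts to an $m$-coloring of $S$ with no monochromatic independent $q$-set. If all finite subsets have such a coloring, then so does $S$, by compactness of $\{1,\ldots,m\}^S$.

For $\tau_k$, identify $\R^d$ with $\R^d\times\{1\}\subset\R^{d+1}$, and let $G$ be the compact space of $(k+1)$-dimensional linear subspaces of $\R^{d+1}$. Each of these meets $\R^d$ in a $k$-flat or not at all. The $m$-tuples whose union meets a given compact set form a closed subset of $G^m$. Hence a family is pierced by $m$ flats as soon as all its finite subfamilies are.
\end{proof}

\subsection{Homogenization with large blocks}\label{subsec:hom}

The homogenization lemma of \cite{JP} thins out a given sequence of blocks while controlling their cardinalities. We need to control $\mu$, and we choose the blocks one by one from an ultrafilter. This is the well-known ultrafilter proof of Ramsey's theorem (see \cite{FB}), with a block in place of each vertex. In set theory, size functions are essentially the lower semicontinuous submeasures, and partition properties of the associated ideals have been widely studied (see \cite{HMTU}). We claim no novelty for the technique.

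\begin{lemma}\label{lem:hom}
Let $H$ be a $q$-uniform hypergraph and $\mu$ a size function on $V(H)$. Every $S$ with $\mu(S)=\infty$ contains a block sequence with $\mu(V_i)\ge i$ for all $i$ which is either complete or anticomplete.
\end{lemma}

\begin{proof}
The sets $X\subset S$ with $\mu(X)<\infty$ are closed under taking subsets and finite unions, and $S$ is not one of them. Their complements in $S$ therefore form a filter, which we extend to an ultrafilter $\mathcal U$ on $S$. Every cofinite subset of $S$ belongs to $\mathcal U$, and $\mu$ is infinite on every member of $\mathcal U$.

We define $c(T)\in\{0,1\}$ for all $T\subset S$ with $|T|\le q$, by downward induction on $|T|$. For $|T|=q$, let $c(T)=1$ exactly when $T$ is an edge. For $|T|<q$, the value of $c(T\cup\{v\})$ splits the vertices $v\in S\setminus T$ into two classes, exactly one of which is in $\mathcal U$. Call this class $A_T$, and let $c(T)$ be the value on it.

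Suppose that $V_1,\ldots,V_{i-1}$ have been chosen, and let $W$ be their union. As $W$ is finite, the set
\[
(S\setminus W)\cap\bigcap_{T\subset W,\ |T|<q}A_T
\]
belongs to $\mathcal U$. So it has a nonempty finite subset $V_i$ with $\mu(V_i)\ge i$.

Now let $v_1,\ldots,v_q$ come from blocks with strictly increasing indices. Then $v_j\in A_{\{v_1,\ldots,v_{j-1}\}}$ for each $j$, and so
\[
c(\emptyset)=c(\{v_1\})=\cdots=c(\{v_1,\ldots,v_q\}).
\]
The sequence is complete if $c(\emptyset)=1$, and anticomplete otherwise.
\end{proof}

\subsection{Completing the proof}\label{subsec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (a), and let $S$ be the union of a complete block sequence. An infinite subset of $S$ meets infinitely many blocks, so it contains an edge. Thus $S$ has the $(\aleph_0,q)$-property and $\sup_i\mu(V_i)\le\mu(S)<\infty$, which is (b).

If (b) holds, the sequence given by Lemma~\ref{lem:hom} cannot be complete, and we get (c).

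Finally, if (c) holds and $\mu(S)=\infty$, then one vertex from each block gives an infinite independent subset of $S$. This proves (a).
\end{proof}

\section{Convex sets and $\lfloor d/q\rfloor$-flats}\label{sec:flats}

We verify condition (b) in a form suited to induction. The proof passes to a limit near which the piercing number stays unbounded. This idea comes from the ``strong points'' of Keller and Perles \cite{KP}; we apply it to whole sets instead of their centers.

\begin{lemma}\label{lem:weakCH}
Let $q\ge1$ and $0\le k\le d$, and let $A\subset\R^d$ be a flat with $\dim A<q(k+1)$. Let $\F_1,\F_2,\ldots$ be nonempty finite families of compact convex sets in $\R^d$ such that any $q$ sets taken from $q$ different families have a common point in $A$. Then $\sup_i\tau_k(\F_i)<\infty$.
\end{lemma}

\begin{proof}
We use induction on $q$. Put $m=\dim A$. Every set in every family meets $A$, so if $m\le k$, one $k$-flat pierces them all. This covers $q=1$. Let $m>k$, so that $q\ge2$, and suppose that $\tau_k(\F_i)$ is unbounded.

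Fix a metric on the one-point compactification $A\cup\{\infty\}$. Its nonempty compact subsets form a compact space $X$ under the Hausdorff metric. For each $j$, cover $X$ by finitely many, say $N_j$, sets of diameter less than $1/j$. Choose $i_1<i_2<\cdots$ with $\tau_k(\F_{i_j})\ge jN_j$. By subadditivity, some subfamily $\F'_j\subset\F_{i_j}$ has $\tau_k(\F'_j)\ge j$ and all its traces $K\cap A$ in one set of the $j$th cover. Pick one trace from each $\F'_j$, and pass to a subsequence along which these converge in $X$. The hypothesis of the lemma is preserved. After renaming, we may therefore assume that $\tau_k(\F_i)\ge i$, and that the traces of the members of $\F_i$ tend uniformly to some $\widehat L\in X$ as $i\to\infty$.

Let $L=\widehat L\setminus\{\infty\}$. The convergence has two consequences.
\begin{enumerate}
\item[(i)] If $x\in L$ and $\delta>0$, then for all large $i$, every $K\in\F_i$ has a point in $A\cap B(x,\delta)$.
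\item[(ii)] If $D\subset A$ is compact and disjoint from $L$, then for all large $i$ it is disjoint from every $K\in\F_i$.
\end{enumerate}
Take $K_1,\ldots,K_{q-1}$ from different families. The compact set $A\cap K_1\cap\cdots\cap K_{q-1}$ meets all members of all later families, so by (ii) it meets $L$. In particular, $L$ is nonempty, and any $q-1$ sets from different families have a common point in the affine hull $A'$ of $L$. Since $\tau_k(\F_i)$ is unbounded, the induction hypothesis forces
\[
\dim A'\ge(q-1)(k+1)\ge m-k .
\]

Choose affinely independent points $x_0,\ldots,x_{m-k}\in L$. Let $E$ be their affine hull, $b$ their barycenter, and $\pi\colon A\to E$ the orthogonal projection. There is a $\delta>0$ such that $b$ lies in the convex hull of any points $y_0,\ldots,y_{m-k}\in E$ with $|y_j-x_j|\le\delta$ for all $j$. By (i) and convexity, for large $i$ we have $b\in\pi(K\cap A)$ for every $K\in\F_i$. The single $k$-flat $\pi^{-1}(b)$ then pierces $\F_i$, a contradiction.
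\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flats}]
For $k=\lfloor d/q\rfloor$ we have $d<q(k+1)$. Lemma~\ref{lem:weakCH} with $A=\R^d$ gives (b) for $H=\mathcal K_d^{(q)}$ and $\mu=\tau_k$. The first assertion is (a).

For the second assertion, let $q\le d$, so $k\ge1$. Let $\mathcal P$ be the space of polynomials $P(t)=\sum_{r=0}^{q-1}a_rt^r$ with coefficients $a_r\in\R^k$, and put $\|P\|=\sum_r|a_r|$. As $\dim\mathcal P=kq\le d$, we can regard $\mathcal P$ as a linear subspace of $\R^d$. For $i\ge1$ put $t_i=2^{-i}$. Choose a set $Y_i$ of $ki$ points of $\R^k$, no $k+1$ of them on a hyperplane, all of norm less than $2^{-(i+2)(q-1)}/q$. Define
\[
K_{i,y}=\{P\in\mathcal P:\|P\|\le1,\ P(t_i)=y\},\qquad V_i=\{K_{i,y}:y\in Y_i\}.
\]
The compact convex set $K_{i,y}$ contains the constant polynomial $y$, whose norm is less than $1$. Its affine hull is thus $\{P:P(t_i)=y\}$. Since $q\ge2$, these flats are all different, so $(V_i)$ is a block sequence. The members of each block are pairwise disjoint.

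Let $I$ be a set of $q$ indices, and let $y_i\in Y_i$ for $i\in I$. The interpolating polynomial
\[
P(t)=\sum_{i\in I}y_i\prod_{j\in I\setminus\{i\}}\frac{t-t_j}{t_i-t_j}
\]
has $\|P\|\le\sum_{i\in I}|y_i|\,2^{(i+2)(q-1)}<1$, because $1+t_j\le2$ and $|t_i-t_j|\ge2^{-i-1}$. So $P$ lies in each $K_{i,y_i}$. Hence the sequence is complete, and $\F=\bigcup_iV_i$ has the $(\aleph_0,q)$-property.

A $(k-1)$-flat of $\R^d$ meets $\mathcal P$, if at all, in a flat of dimension at most $k-1$. The image of this flat under $P\mapsto P(t_i)$ contains at most $k$ points of $Y_i$. Therefore $\tau_{k-1}(\F)\ge\tau_{k-1}(V_i)\ge i$ for every $i$.
\end{proof}

\section{Fat convex sets and flats}\label{sec:fat}

Throughout this section $0\le k<d$, and $C_1,C_2,C_3\ge1$ depend only on $d$ and $\rho$. A \emph{fat set} is a $\rho$-fat compact convex set $K\subset\R^d$, for which we fix $x_K$ and $R_K>0$ with $B(x_K,R_K/\rho)\subset K\subset B(x_K,R_K)$. Whenever a construction gives a flat of dimension less than $k$, we extend it to a $k$-flat.

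We follow the scheme of Alon and Kleitman \cite{AK}, which has two ingredients. The first implies the fractional Helly theorem of \cite{JPfat}, with a linear dependence between the two fractions.

\begin{lemma}\label{lem:FH}
To any $k+1$ fat sets, not necessarily distinct, one can assign a set $\Psi$ of at most $C_1$ $k$-flats so that the following holds. If a $k$-flat meets the fat sets $K_0,\ldots,K_{k+1}$, then for some $i$ a member of $\Psi(K_j:j\ne i)$ meets $K_i$.
\end{lemma}

The second is the weak $\varepsilon$-net theorem. Without fatness it fails already for lines in $\R^3$ \cite{CGH}.

\begin{theorem}\label{thm:net}
Let $\nu$ be a finitely supported probability measure on the $k$-flats of $\R^d$, and let $0<\varepsilon\le1/2$. There is a set of at most $C_2\,\varepsilon^{-2}\log^2(1/\varepsilon)$ $k$-flats that pierces every fat set $K$ with $\nu(\{F:F\cap K\ne\emptyset\})\ge\varepsilon$.
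\end{theorem}

We deduce Theorem~\ref{thm:fat} first, and prove the two ingredients afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:fat}]
By Claim~\ref{cl:size} we may assume that $\F$ is finite and nonempty. Fix any probability distribution on $\F$. Let $\gamma$ be the probability that $k+2$ independent samples are met by one $k$-flat, and let $\beta$ be the largest probability of a subfamily met by one $k$-flat.

Draw $2p$ independent samples, and call a set of $k+2$ indices \emph{good} if one $k$-flat meets the corresponding samples. Any $p$ indices include a good set. If their samples are distinct, this is the hypothesis. Otherwise take two equal samples and $k$ further ones, and use that any $k+1$ points lie on a $k$-flat. It follows that there are more than $p$ good sets, since otherwise deleting an index from each would leave $p$ indices with no good set. Taking expectations gives $\gamma\binom{2p}{k+2}\ge p$.

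On the other hand, once $k+1$ samples are fixed, a further sample meets one of their flats $\Psi$ with probability at most $C_1\beta$. So Lemma~\ref{lem:FH} gives $\gamma\le(k+2)C_1\beta$, and
\[
\beta\ge\varepsilon:=\frac1{(k+2)\,2^{k+2}\,C_1\,p^{k+1}} .
\]
This holds for every distribution on $\F$, and the $k$-flats fall into finitely many classes according to the members of $\F$ they meet. By the minimax theorem, there is a finitely supported probability measure $\nu$ on $k$-flats under which each member of $\F$ is met with probability at least $\varepsilon$. Theorem~\ref{thm:net} now gives the bound.
\end{proof}

Convexity is used only through the following fact, a version of which also appears in \cite{JPfat}.

\begin{claim}\label{cl:ball}
If $K$ is a fat set, $y\in K$ and $0<t\le R_K$, then $K$ contains a ball $B(c,t/\rho)$ with $|c-y|\le t$.
\end{claim}

\begin{proof}
Apply the homothety with center $y$ and ratio $t/R_K$ to $B(x_K,R_K/\rho)$.
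\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:FH}]
Write $x_i,R_i$ for $x_{K_i},R_{K_i}$. Fix a finite set $E\subset\R^d$ that has a point within $1/\rho$ of every point of $B(0,k+2)$. Let $\Psi(K_1,\ldots,K_{k+1})$ contain, for each $j$ and each $v\in E$, the affine hull of $x_j+R_jv$ and the other $k$ centers.

Suppose that points $y_i\in K_i$, $0\le i\le k+1$, lie on a $k$-flat. Then there are $\lambda_i$, not all zero, with $\sum\lambda_i=0$ and $\sum\lambda_iy_i=0$. Renumber the sets so that $|\lambda_0|R_0\ge|\lambda_1|R_1\ge\cdots$, and scale so that $\lambda_0=-1$. Then $\sum_{i\ge1}\lambda_i=1$, and $t=|\lambda_1|R_1$ satisfies $0<t\le R_0$. For the point $w=\sum_{i\ge1}\lambda_ix_i$ we have
\[
|w-y_0|\le\sum_{i\ge1}|\lambda_i|\,|x_i-y_i|\le(k+1)t .
\]
By Claim~\ref{cl:ball}, $K_0$ contains a ball $B(c,t/\rho)$ with $|c-w|\le(k+2)t$. Choose $v\in E$ within $1/\rho$ of $(c-w)/(\lambda_1R_1)$. The point $w+\lambda_1R_1v$ lies in this ball, and it is an affine combination of $x_1+R_1v,x_2,\ldots,x_{k+1}$.
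\end{proof}

For Theorem~\ref{thm:net} we take an ordinary $\varepsilon$-net for a simpler system of ranges, and add boundedly many flats for each pair of its members. The next lemma provides these flats. In it, $L$ is a flat that passes near $K$, and $L'$ indicates how far $L$ has to be moved.

\begin{lemma}\label{lem:pair}
To each ordered pair $(L,L')$ of $k$-flats one can assign a set $\Phi(L,L')$ of at most $C_3$ $k$-flats so that the following holds for every fat set $K$. If $L$ meets $B(x_K,R_K)$, and some $z\in L'\cap B(x_K,R_K)$ satisfies $\dist(z,L)\ge\dist(K,L)>0$, then a member of $\Phi(L,L')$ meets $K$.
\end{lemma}

\begin{proof}
Choose the origin on $L$. Let $\pi$ be the orthogonal projection to $L$, and let $g_1,\ldots,g_{d-k}\colon\R^d\to\R$ be the inner products with the vectors of an orthonormal basis of $L^\perp$. Put $\eta=1/(8\sqrt d)$. Fix a finite set $D\subset\R^d$ with a point within $\eta/(2\rho)$ of every unit vector, and a finite set $E\subset L^\perp$ with a point within $1/(3\rho)$ of every point of $L^\perp\cap B(0,3\sqrt d)$. Both can be chosen of size bounded in terms of $d$ and $\rho$. Let $\Phi(L,L')$ consist of the following flats, each of dimension at most $k$:
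\begin{enumerate}
\item[(1)] $\{b\in L':g_j(b)=0\}+\R u$, for $u\in D$ and each $j$ such that $g_j$ is not constant on $L'$;
\item[(2)] $\{\pi(b)+g_j(b)v: b\in L'\}$, for $v\in E$ and each $j$.
\end{enumerate}

Let $K$ and $z$ be as in the statement, and write $x=x_K$, $R=R_K$ and $M=\dist(z,L)$. Then $0<M\le2R$ and $\sum_jg_j(z)^2=M^2$. Let $s_j$ be the length of the gradient of the affine function $g_j|_{L'}$, with $s_j=0$ if $k=0$.

\medskip
\textbf{Case 1:} $s_j\ge\eta M/R$ for some $j$. Moving from $z$ inside $L'$ parallel to this gradient, we reach a point $w\in L'$ with $g_j(w)=0$ and $|w-z|=|g_j(z)|/s_j\le R/\eta$. Thus $|x-w|\le2R/\eta$. For a suitable $u\in D$, the distance of $w+|x-w|u$ from $x$ is at most $(2R/\eta)\cdot\eta/(2\rho)=R/\rho$. This point lies in $K$ and on a flat of type (1).

\medskip
\textbf{Case 2:} $s_j<\eta M/R$ for all $j$. Then $s_j<2\eta$, so for $a,b\in L'$ the component of $a-b$ in $L^\perp$ has length at most $2\eta\sqrt d\,|a-b|=|a-b|/4$. Hence
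\[
|a-b|\le2|\pi(a)-\pi(b)|\qquad\text{for all }a,b\in L',
\]
and $\pi$ maps $L'$ bijectively onto $L$.

Apply Claim~\ref{cl:ball} with $t=M/2$ at a point of $K$ nearest to $L$. As $\dist(K,L)\le M$, we get a ball $B(c,M/(2\rho))\subset K$ with $|c-\pi(c)|\le3M/2$. Let $a\in L'$ be the point with $\pi(a)=\pi(c)$. Since $c,z\in B(x,R)$, we have $|a-z|\le2|\pi(c)-\pi(z)|\le4R$. Choose $j$ with $M/\sqrt d\le|g_j(z)|\le M$. Then $|g_j(a)-g_j(z)|\le4\eta M=M/(2\sqrt d)$, and so
\[
\frac M{2\sqrt d}\le|g_j(a)|\le\frac{3M}2 .
\]
The vector $v_0=(c-\pi(c))/g_j(a)\in L^\perp$ therefore has length at most $3\sqrt d$. For $v\in E$ within $1/(3\rho)$ of $v_0$ we obtain
\[
|\pi(a)+g_j(a)v-c|=|g_j(a)|\,|v-v_0|\le\frac M{2\rho}.
\]
So $\pi(a)+g_j(a)v$ lies in $K$ and on a flat of type (2).
\end{proof}

It remains to find suitable pairs $(L,L')$. We use the $\varepsilon$-net theorem in its usual weighted form \cite[Section 10.2]{Mat}.

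\begin{theorem}[Haussler and Welzl \cite{HW}]\label{thm:HW}
Let $\mathcal R$ be a set system of VC-dimension at most $h$ on a finite probability space, and let $0<\varepsilon\le1/2$. Some set of at most $C(h)\,\varepsilon^{-1}\log(1/\varepsilon)$ points meets all members of $\mathcal R$ of measure at least $\varepsilon$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
For a ball $B$, a $k$-flat $L$ and $\delta\ge0$, let $\Gamma(B,L,\delta)$ be the set of $k$-flats that contain a point $z\in B$ with $\dist(z,L)\ge\delta$. Encode each flat by $k+1$ points spanning it, and each ball by its center and radius. The relation $F\in\Gamma(B,L,\delta)$ is then given by a single first-order formula over the reals. By the Tarski--Seidenberg theorem, it is a fixed Boolean combination of polynomial inequalities. Consequently, the VC-dimension of the system of all sets $\Gamma(B,L,\delta)$ is bounded in terms of $d$ \cite[Section 10.3]{Mat}.

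By Theorem~\ref{thm:HW}, there is a set $N$ of $O_d(\varepsilon^{-1}\log(1/\varepsilon))$ $k$-flats with a member in every $\Gamma(B,L,\delta)$ of $\nu$-measure at least $\varepsilon$. We claim that
\[
N\cup\bigcup_{L,L'\in N}\Phi(L,L')
\]
is the required set. Its size is as stated.

Let $K$ be a fat set met by flats of total measure at least $\varepsilon$, and put $B=B(x_K,R_K)$. The flats meeting $B$ form one of our sets, with $\delta=0$, so some $L\in N$ meets $B$. If $L$ meets $K$, we are done. Otherwise $\delta=\dist(K,L)>0$. Every flat meeting $K$ belongs to $\Gamma(B,L,\delta)$, so this set has measure at least $\varepsilon$ and contains some $L'\in N$. By Lemma~\ref{lem:pair}, a member of $\Phi(L,L')$ meets $K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} N.~Alon and D.~J. Kleitman. Piercing convex sets and the Hadwiger--Debrunner $(p,q)$-problem. \emph{Adv. Math.} 96 (1992), 103--112.

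\bibitem{CG} S.~Chakraborty and A.~Ghosh. No infinite $(p,q)$-theorem for piercing compact convex sets with lines in $\R^3$. arXiv:2509.06731.

\bibitem{CGNfat} S.~Chakraborty, A.~Ghosh and S.~Nandi. Finite $k$-transversals of infinite families of fat convex sets. arXiv:2212.14091.

\bibitem{CGNhyp} S.~Chakraborty, A.~Ghosh and S.~Nandi. A geometric proof of the infinite $(p,q)$-theorem for hyperplane piercing. arXiv:2402.10012.

\bibitem{CGNbox} S.~Chakraborty, A.~Ghosh and S.~Nandi. Stabbing boxes with finitely many axis-parallel lines and flats. \emph{Discrete Math.} 348 (2025), 114269.

\bibitem{CGH} O.~Cheong, X.~Goaoc and A.~F. Holmsen. Some new results on geometric transversals. \emph{Discrete Comput. Geom.} 72 (2024), 674--703.

\bibitem{FB} D.~J. Fern\'andez-Bret\'on. Using ultrafilters to prove Ramsey-type theorems. arXiv:1711.01304.

\bibitem{HW} D.~Haussler and E.~Welzl. $\varepsilon$-nets and simplex range queries. \emph{Discrete Comput. Geom.} 2 (1987), 127--151.

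\bibitem{HMTU} M.~Hru\v{s}\'ak, D.~Meza-Alc\'antara, E.~Th\"ummel and C.~Uzc\'ategui. Ramsey type properties of ideals. \emph{Ann. Pure Appl. Logic} 168 (2017), 2022--2049.

\bibitem{JP} A.~Jung and D.~P\'alv\"olgyi. A note on infinite versions of $(p,q)$-theorems. arXiv:2412.04066.

\bibitem{JPfat} A.~Jung and D.~P\'alv\"olgyi. $k$-dimensional transversals for fat convex sets. In \emph{Proc. SoCG 2025}, LIPIcs 332, 61:1--61:12. arXiv:2311.15646.

\bibitem{KP} C.~Keller and M.~A. Perles. An $(\aleph_0,k+2)$-theorem for $k$-transversals. arXiv:2306.02181. Preliminary version in \emph{Proc. SoCG 2022}.

\bibitem{MRR} L.~Mart\'inez-Sandoval, E.~Rold\'an-Pensado and N.~Rubin. Further consequences of the colorful Helly hypothesis. \emph{Discrete Comput. Geom.} 63 (2020), 848--866.

\bibitem{Mat} J.~Matou\v{s}ek. \emph{Lectures on Discrete Geometry}. Springer, 2002.

\bibitem{Rubin} N.~Rubin. On lines crossing pairwise intersecting convex sets in three dimensions. arXiv:2601.17913. Preliminary version in \emph{Proc. SODA 2026}.

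\end{thebibliography}

\end{document}
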